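\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\p}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator*{\essinf}{ess\,inf}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title[Expected Suprema and Fixed Costs]{Expected Supremum Representation of the Value of an Impulse Control Problem and the Price of a Small Fixed Cost}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider irreversible control with a convex running cost and a fixed cost per intervention, in an arbitrary filtration. The value is shown to equal the cost of following the running supremum of a signal process without paying any fixed costs. The signal is the unique solution of a single backward equation. This extends the representation method of Bank and El Karoui to impulse control. We also study the loss caused by a small fixed cost $k$. For running costs of bounded curvature we bound it by a multiple of $k^{2/3}$ with an optimal constant, and we find its exact asymptotics under a regularity condition on the problem without fixed costs. For L\'evy processes every exponent between $2/3$ and $1$ occurs.
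\end{abstract}
\maketitle

\section{Introduction}

Irreversible decisions under uncertainty, such as expanding a capacity or replenishing an inventory, lead to singular control problems when adjustment costs are proportional, and to impulse control problems when each intervention also carries a fixed cost. For problems of the first kind there is a general method. The optimal control is the running supremum of a signal process, and the signal solves a backward equation which requires no Markov property (\cite{BaElKa,BaRi,RiSu}; see \cite{BaBe,HeTaZo} for extensions and \cite{FoKn} for the representation of potentials). For linear diffusions, Alvarez and Matom\"aki \cite{AlMa} found the representing function explicitly for every reflection boundary, and observed that reflecting beyond the optimal boundary still produces an excessive function. They asked how the approach extends to impulse control, and how it is affected by the extreme sensitivity to small fixed costs discovered by {\O}ksendal \cite{Ok}. The difficulty is that the method rests on first order conditions, and a fixed cost destroys the convexity which makes these conditions sufficient.

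The objective of this study is to answer both questions for general processes. To describe the answer, let $H(t,z)$ be the random convex cost of holding the level $z$ at time $t$, and let $K$ be the fixed cost process. We prove in Theorem \ref{main} that there is exactly one signal $\eta$ such that
\[
K_S=\max_{y}\ \E\left[\int_S^\infty\Big(H\big(t,\sup_{S\le u\le t}\eta_u\big)-H\big(t,y\vee\sup_{S\le u\le t}\eta_u\big)\Big)dt\,\Big|\,\F_S\right]
\]
for all stopping times $S$, with an inequality where $\eta_S=-\infty$. It is optimal to intervene when $\eta$ reaches the current level, and to move to the maximizing $y$. The minimal cost from the level $z$, fixed costs included, is
\[
\E\int_0^\infty H\big(t,z\vee\sup_{u\le t}\eta_u\big)dt .
\]
Thus paying fixed costs is exactly as expensive as reflecting too late and paying none. By uniqueness, any solution of the equation solves the control problem, and no quasi-variational inequality remains to be checked.

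We then let $K_t=ke^{-rt}$ with $k\downarrow0$. If the running cost has bounded curvature, the loss is at most of order $k^{2/3}$, whatever process drives the problem (Theorem \ref{universal}). Theorem \ref{law} gives the exact coefficient of $k^{2/3}$ under a condition on the third derivative of the value without fixed costs. For a L\'evy process and a quadratic cost the loss is computed in closed form, and its order is determined by the law of the supremum near zero (Proposition \ref{levy}).

The closest earlier work on the representation is by Christensen and Salminen \cite{ChSa}. They express impulse control values as expected suprema for Hunt processes on the line restarted at a fixed point, under shape conditions on a representing function; see also \cite{ChSo,Ya} for L\'evy processes. For linear diffusions, the coincidence of an impulse control value with a reflection value can be read off the formulas in \cite{AlLe,JeSh}. Non-Markovian impulse control is treated by iterated Snell envelopes in \cite{DjHaHd}. We use the $K$-convexity of Scarf \cite{Sc}, which yields $(s,S)$ policies in discrete time (cf.\ \cite{SeCh}), and the decomposition of a monotone control into stopping problems \cite{ElKaKa,BaKa}. As for small costs, \cite{Ok,OkUbZh,Fr} show in Markovian models that the value has an infinite derivative at $k=0$. The expansions in \cite{AlMuSo,CaRoTa} concern the tracking of a diffusion, where a pure fixed cost gives the order $k^{1/2}$. Our upper bound comes from rounding the optimal control, as in the quantization theory of Bennett \cite{Be}. To our knowledge the backward equation, its uniqueness, and the general estimates of the loss are new. Our setting allows any noise, but it does not include the absorbing boundary or the general state dependent coefficients of \cite{AlMa}.

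Section 2 formulates the problem, and Section 3 contains the representation theorem. Vanishing fixed costs are studied in Section 4. Section 5 solves two classes of examples, and Section 6 concludes.

\section{Impulse Control Problem}

Let $(\Omega,\F,\{\F_t\},\p)$ satisfy the usual conditions, with $\F_0$ trivial, and write $\E_S$ for the conditional expectation given $\F_S$. A \emph{control} started from the level $z$ at the stopping time $S$ is a nondecreasing, right-continuous, adapted process $Z$ on $[S,\infty)$ with $Z_{S-}=z$. It is an \emph{impulse control} if it is piecewise constant, with finitely many jump times $T_1<T_2<\dots$ in every bounded interval. Put $J_S(Z)=\E_S\int_S^\infty H(t,Z_t)dt$. The values without and with fixed costs are
\[
V_S(z)=\essinf_Z J_S(Z),\qquad V^K_S(z)=\essinf_{Z\text{ impulse}}\Big\{J_S(Z)+\E_S\sum_iK_{T_i}\Big\}.
\]
Primes denote derivatives in the level. All costs and values vanish at time $\infty$.

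\begin{assumption}\label{basic}
The following conditions hold throughout.
\begin{itemize}
\item[(a)] $H(t,z)$ is progressively measurable, and $\E\int_0^\infty H(t,z)dt<\infty$ for every $z\in\R$. As a function of $z$ it is continuously differentiable and strictly convex, and it attains the minimum value $0$.
\item[(b)] $K$ is a strictly positive c\`adl\`ag supermartingale of class (D) which tends to $0$.
\end{itemize}
\end{assumption}

Discounting is included in $H$ and $K$, and the basic example of (b) is $K_t=ke^{-rt}$.A unit price of the form $p_t=\E_t\int_t^\infty q_sds$ can be absorbed into $H$, because $\E\int p\,dZ=\E\int q_s(Z_s-z)ds$. The requirement that the minimum be $0$ is then a normalization.

We record three consequences of (a). First,
\begin{equation}\label{qc}
H(t,v)\le H(t,u)+H(t,w)\qquad\text{for }u\le v\le w .
\end{equation}
Second, for a compact interval $I$ the process $\ell^I_t=\sup_{z\in I}|H'(t,z)|$ is bounded by the sum of two values of $H(t,\cdot)$. It is therefore integrable, and we put $D^I_t=\E_t\int_t^\infty\ell^I_sds$. Third, every control which stays at or above $y$ costs at least
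\[
Q_S(y)=\E_S\int_S^\infty H(t,y)\one_{\{H'(t,y)>0\}}dt ,
\]
and monotone and dominated convergence give, on $\{S<\infty\}$,
\begin{equation}\label{coercive}
Q_S(y)\uparrow\infty,\qquad \E_S\int_S^\infty H(t,y)dt-Q_S(y)\to0\qquad\text{as }y\to\infty .
\end{equation}
Conditional expectations depending on a level are taken jointly measurable, and continuous in the level when a Lipschitz bound is available. Initial levels may be $\F_S$-measurable, in which case one argues on the sets $\{|z|\le n\}$.

For a control $Z$ started from $z$, and for $R>z$, Fubini's theorem gives
\begin{equation}\label{layers}
J_S(Z\wedge R)=\E_S\int_S^\infty H(t,R)dt-\int_z^R\E_S\int_S^\infty H'(t,u)\one_{\{Z_t<u\}}dt\,du .
\end{equation}
By Fatou's lemma and \eqref{qc}, $J_S(Z\wedge R)\to J_S(Z)$ as $R\to\infty$. These two facts remain true if $Z$ may take the value $\infty$, with $H(t,\pm\infty)=\infty$.

For a process $\eta$ write $\eta_{S,t}=\sup_{S\le u\le t}\eta_u$. A \emph{signal} is an optional process with values in $[-\infty,\infty)$ whose paths are upper semicontinuous from the right, and for which $\E\int_0^\infty H(t,0\vee\eta_{0,t})dt<\infty$. Given a signal, define
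\[
W_S(z)=\E_S\int_S^\infty H(t,z\vee\eta_{S,t})dt,\qquad T^S_z=\inf\{t\ge S:\eta_t\ge z\}.
\]
Thus $W$ is the cost of reflecting at $\eta$. We have $\eta_{T^S_z}\ge z$ when $T^S_z<\infty$, and $T^S_z>S$ when $\eta_S<z$. The function $W_S$ is constant on $(-\infty,\eta_S]$ and is Lipschitz on $I$ with constant $D^I_S$. By \eqref{qc} it tends to $W_S(\eta_S)$ as $z\to-\infty$, even if $\eta_S=-\infty$. Since no reflection takes place before $T^S_z$,
\begin{equation}\label{harm}
W_S(z)=\E_S\left[\int_S^TH(t,z)dt+W_T(z)\right]\qquad\text{for }S\le T\le T^S_z .
\end{equation}
Finally, $\one_{\{\eta_{S,t}<u\}}=\one_{\{t<T^S_u\}}$ for almost every $(t,u)$. Hence \eqref{layers} shows that
\begin{equation}\label{deriv}
W_S'(u)=\E_S\int_S^{T^S_u}H'(t,u)dt\qquad\text{for almost every }u .
\end{equation}

\section{Representation of Values as Expected Suprema}

We consider the following identification problem.

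\begin{problem}
Is there a signal for which $V^K=W$? If so, can it be recognized without solving the control problem?
\end{problem}

At an intervention boundary the controller should be indifferent between staying put and paying $K$ to move to the best level. Our main result is that this condition alone determines the solution.

\begin{theorem}\label{main}
There is a signal $\eta$, unique up to indistinguishability, such that for every finite stopping time $S$
\begin{equation}\label{eq}
W_S(\eta_S)\le K_S+\inf_{y\in\R}W_S(y),\quad\text{with equality on }\{\eta_S>-\infty\}.
\end{equation}
For this signal and all $S$ and $z$,
\begin{equation}\label{rep}
V^K_S(z)=\E_S\int_S^\infty H\big(t,z\vee\sup_{S\le u\le t}\eta_u\big)dt .
\end{equation}
On $\{\eta_S>-\infty\}$ the function $W_S$ has a smallest minimizer $Y_S>\eta_S$. The impulse control which moves to $Y_t$ whenever $\eta_t$ reaches or exceeds the current level is optimal.
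\end{theorem}

Following \cite{Sc}, we call a function $\phi$ \emph{$K$-convex} if for every $y$ the slope
\[
z\mapsto\frac{K+\phi(y)-\phi(z)}{y-z}
\]
is nondecreasing on $(-\infty,y)$. This is a linear condition on $(\phi,K)$, and it persists when $K$ is increased. Since $K$ is a supermartingale, we obtain the following stability property.
\begin{itemize}
\item[(P)] If $S\le T$ and $\phi_T$ is $K_T$-convex, then $z\mapsto\E_S[\int_S^TH(t,z)dt+\phi_T(z)]$ is $K_S$-convex. Its slopes are strictly increasing on $\{T>S\}$.
\end{itemize}
The first lemma collects the facts from dynamic programming. We abbreviate $U=V^K$.

\begin{lemma}\label{dp}
The value $U$ has a version which is c\`adl\`ag in $t$, Lipschitz on each $I$ with constant $D^I_t$, and $K_t$-convex. The process $M_t(z)=K_t+\min_{y\ge z}U_t(y)$ is right-continuous and dominates $U_t(z)$. For $S\le T$,
\begin{equation}\label{sub}
U_S(z)\le\E_S\left[\int_S^TH(t,z)dt+U_T(z)\right],
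\end{equation}
with equality for $T=\inf\{t\ge S:U_t(z)=M_t(z)\}$.
\end{lemma}

\begin{proof}
Let $z<z'$ belong to $I$. From a control $Z$ started at $z$ we obtain the control $z'\vee Z$ started at $z'$. From a control started at $z'$ we obtain one started at $z$ by staying at $z$ until the first jump. Neither operation adds a jump, so $|U_S(z)-U_S(z')|\le(z'-z)D^I_S$.

Waiting until $T$ gives \eqref{sub}. Conversely, merge all jumps in $[S,T]$ into one jump at $T$. Since $H\ge0$ and $K$ is a supermartingale, this gives $\E_SU_T(z)\le U_S(z)$. The family $U_S(z)$ is thus a supermartingale family of class (D), and by \eqref{sub} it is continuous in expectation. It is therefore aggregated by a c\`adl\`ag supermartingale \cite{ElKa}. We do this for rational $z$ and extend by the Lipschitz bound.

By \eqref{coercive} and the optional section theorem, $\sup_yQ_t(y)=\infty$ for all $t$ outside a null set. Since $U\ge Q$, and $Q_t(y)$ is right-continuous in $t$ and nondecreasing in $y$, the minimum defining $M_t(z)$ can be taken over a compact set which is fixed in a right neighborhood of $t$. Hence $M(z)$ is right-continuous. It is a supermartingale, being $K$ plus a countable infimum of supermartingales. An immediate jump shows that $U\le M$. Combining this with \eqref{sub}, and decomposing a control at its first jump, we get
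\[
U_S(z)=\essinf_{T\ge S}\E_S\left[\int_S^TH(t,z)dt+M_T(z)\right].
\]
The process to be stopped is right-continuous and of class (D). Since $M(z)$ is a supermartingale, it is also lower semicontinuous in expectation along increasing sequences of stopping times. Under these conditions the first time at which the value meets the payoff is optimal \cite{ElKa,KoQu}. This gives the equality in \eqref{sub}.

It remains to prove $K$-convexity. Allow jumps only at the dates $j2^{-n}\le n$. Scarf's lemma \cite{Sc} states that if $\phi$ is continuous, $K$-convex, and tends to $\infty$ at $\pm\infty$, then $\min\{\phi(z),K+\min_{y\ge z}\phi(y)\}$ is $K$-convex. By backward induction and (P), the restricted values are $K_t$-convex at these dates. Given an impulse control $Z$, postpone each jump to the next permitted date, and drop it if there is none. This does not increase the expected fixed costs. The resulting controls lie between $z$ and $Z$ and converge to $Z$ almost everywhere, so their running costs converge by \eqref{qc}. The restricted values therefore decrease to $U_t$ for dyadic $t$. Right-continuity extends the $K_t$-convexity to all $t$.
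\end{proof}

The next lemma is the main step. It shows that all inequalities needed for verification follow from \eqref{eq}.

\begin{lemma}\label{verif}
Let $\eta$ be any signal satisfying \eqref{eq}. Then:
\begin{itemize}
\item[(i)] $W_S$ is $K_S$-convex, and $W_S(z)\le K_S+W_S(y)$ for $z\le y$;
\item[(ii)] the policy described in Theorem \ref{main} is an impulse control whose total cost is at most $W_S(z)$;
\item[(iii)] $W_S(z)\le\E_S[\int_S^TH(t,z)dt+W_T(z)]$ for all $S\le T$ and all $z$.
\end{itemize}
Consequently $W=V^K$, and the policy in \textup{(ii)} is optimal.
\end{lemma}

\begin{proof}
(i) Let $z<y$ and $T=T^S_z\le T^S_y$. On $\{T<\infty\}$ we have $W_T(z)=W_T(\eta_T)\le K_T+W_T(y)$. By \eqref{harm}, the convexity of $H$, and \eqref{deriv}, for almost every $z$
\[
W_S(y)-W_S(z)\ge(y-z)\,\E_S\int_S^TH'(t,z)dt-\E_SK_T\ge(y-z)W_S'(z)-K_S .
\]
This says that the slope in the definition of $K_S$-convexity has a nonnegative derivative. The slope tends to $0$ as $z\to-\infty$, because $W_S(\eta_S)$ is finite by \eqref{eq}. It is therefore nonnegative, which is the second claim.

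(ii) On $\{\eta_S>-\infty\}$ the minimizer $Y_S$ exists by \eqref{coercive}, and $Y_S>\eta_S$ because $K_S>0$. The policy $Z$ has the jump times $T_1=T^S_z$ and $T_{i+1}=T^{T_i}_{Y_{T_i}}>T_i$. Iterating \eqref{harm} and \eqref{eq} gives
\[
W_S(z)=\E_S\left[\int_S^{T_n}H(t,Z_t)dt+\sum_{i\le n}K_{T_i}+W_{T_n}(Y_{T_n})\right].
\]
Hence $\sum_iK_{T_i}<\infty$. A strictly positive supermartingale is bounded away from zero on bounded intervals, so $T_n\to\infty$ and (ii) follows.

(iii) Fix $R>z$ and $m\ge1$, and put $I=[z,R+1]$. Suppose first that $T\le T^S_R$ and that $D^I_t\le mK_t$ for $S\le t<T$. For $0<\varepsilon\le1/(2m)$ define the ladder times
\[
S_0=T^S_z,\qquad x_j=\eta_{S_j}+\varepsilon,\qquad S_{j+1}=T^{S_j}_{x_j}.
\]
After a bounded number of steps $S_j\ge T^S_R\ge T$. On $[S,S_0\wedge T]$ we have equality by \eqref{harm}.

Now work on $\{S_j<T\}$, where $z\le\eta_{S_j}<R$. Put $y=Y_{S_j}$ and $T'=S_{j+1}\wedge T$, and let
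\[
G(v)=\E_{S_j}\left[\int_{S_j}^{T'}H(t,v)dt+W_{T'}(v)\right].
\]
By (i) and (P), $G$ is $K_{S_j}$-convex. By \eqref{harm}, $G=W_{S_j}$ on $[x_j,\infty)$. Since $W_{S_j}(\eta_{S_j})-W_{S_j}(y)=K_{S_j}$, the Lipschitz bound gives $y-\eta_{S_j}\ge1/m$, and so $y-x_j\ge1/(2m)$. Therefore
\[
K_{S_j}+G(y)=W_{S_j}(z),\qquad K_{S_j}+G(y)-G(x_j)=W_{S_j}(\eta_{S_j})-W_{S_j}(x_j)=:e_j .
\]
By \eqref{deriv}, $|e_j|\le\varepsilon\,\E_{S_j}\int_{S_j}^{S_{j+1}}\ell^I_tdt$. Comparing the slopes of $G$ at $z$ and at $x_j$ yields
\[
W_{S_j}(z)-G(z)\le\frac{y-z}{y-x_j}\,e_j\le c\,|e_j|,\qquad c=1+2m(R+1-z).
\]
Summing over $j$, we obtain (iii) with an error of at most $c\,\varepsilon D^I_S$. Let $\varepsilon\downarrow0$.

For general $T$, apply this to $T\wedge\sigma$, where $\sigma=T^S_R\wedge\inf\{t\ge S:D^I_t>mK_t\}$. Let $m\to\infty$ and then $R\to\infty$, so that $\sigma\to\infty$. By \eqref{qc},
\[
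0\le W_\sigma(z)\le\E_\sigma\int_\sigma^\infty\big(H(t,z)+H(t,z\vee\eta_{0,t})\big)dt ,
\]
and the right side tends to $0$ in $L^1$. This proves (iii).

Finally, let $Z$ be any impulse control of finite cost. By (i) and (iii),
\[
W_S(z)\le\E_S\left[\int_S^{T_n}H(t,Z_t)dt+\sum_{i\le n}K_{T_i}+W_{T_n}(Z_{T_n})\right].
\]
By \eqref{qc}, the last term is at most $\E_{T_n}\int_{T_n}^\infty(H(t,z)+H(t,Z_t)+H(t,z\vee\eta_{0,t}))dt$, so its contribution vanishes as $n\to\infty$. Hence $W\le V^K$, and (ii) gives equality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Existence.} Suppose that $U_t(z)=M_t(z)$, that is, $U_t(z)=K_t+U_t(y)$ for some $y>z$. The slope at $z$ is then zero. For $z'<z$, $K_t$-convexity gives $U_t(z')\ge K_t+U_t(y)\ge M_t(z')$. Hence $U_t(z')=M_t(z')=U_t(z)$. The set $\{z:U_t(z)=M_t(z)\}$ is thus empty or a closed lower half-line on which $U_t$ is constant. It is not all of $\R$, since $U_t(y)<U_t(z)$. Let $\eta_t\in[-\infty,\infty)$ be its supremum. Then $\{\eta_t\ge z\}=\{U_t(z)=M_t(z)\}$, so $\eta$ is optional and upper semicontinuous from the right. Moreover,
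\begin{equation}\label{match}
U_t(\eta_t)=K_t+\min_{y\in\R}U_t(y)\qquad\text{on }\{\eta_t>-\infty\}.
\end{equation}

Fix $S$ and $z$, and let $T=T^S_z$. By Lemma \ref{dp}, for every $z'$
\[
U_S(z')-U_S(z)\le\E_S\left[\int_S^T\big(H(t,z')-H(t,z)\big)dt+U_T(z')-U_T(z)\right].
\]
On $\{T<\infty\}$, let $Y>z$ be a minimizer of $U_T$. For all $z'\le Y$ we have $U_T(z')\le K_T+U_T(Y)=U_T(z)$. Integrate the displayed inequality over a set $A\in\F_S$, divide by $|z'-z|$, and let $z'\to z$ from each side. The Lipschitz bound justifies Fatou's lemma. At every point where the locally Lipschitz function $z\mapsto\E[U_S(z)\one_A]$ is differentiable, we find that
\[
\frac{d}{dz}\E[U_S(z)\one_A]=\E\left[\one_A\int_S^{T^S_z}H'(t,z)dt\right].
\]
Integrating over $[z,R]$ and using \eqref{layers} gives
\[
U_S(z)=J_S\big((z\vee\eta_{S,\cdot})\wedge R\big)-\left(\E_S\int_S^\infty H(t,R)dt-U_S(R)\right).
\]
Since $Q_S(R)\le U_S(R)\le\E_S\int_S^\infty H(t,R)dt$, the term in large parentheses tends to $0$ by \eqref{coercive}. Hence $U_S(z)=J_S(z\vee\eta_{S,\cdot})$. This shows that $\eta$ is a signal and proves \eqref{rep}. On $\{\eta_S>-\infty\}$, equation \eqref{eq} is \eqref{match}. On the complement it follows by letting $z\to-\infty$ in $U_S(z)\le K_S+U_S(y)$. The optimality of the policy is part of Lemma \ref{verif}.

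\emph{Uniqueness.} Let $\tilde\eta$ be another solution. By Lemma \ref{verif} its reflection cost equals $U$, so \eqref{eq} gives $\tilde\eta_S\le\eta_S$. Suppose that $\tilde\eta_S<z_1<z_2\le\eta_S$ on a set $A\in\F_S$, with $z_1,z_2$ rational. Apply \eqref{harm} for $\tilde\eta$ at $T=\inf\{t\ge S:\tilde\eta_t\ge z_1\}$, which exceeds $S$ on $A$. By (P), the slopes of $U_S$ are then strictly increasing on $[z_1,\infty)$. But by \eqref{match} the slope taken with $y=Y_S$ vanishes at both $z_1$ and $z_2$. Hence $\p(A)=0$, and the optional section theorem completes the proof.
\end{proof}

Theorem \ref{main} may also be read as a representation theorem for the process $K$: every process satisfying Assumption \ref{basic}(b) is the maximal expected gain from lifting a running supremum, wherever the signal is finite. No smooth fit condition appears in \eqref{eq}, because it is already built into the reflection cost $W$.

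\section{Vanishing Fixed Costs}

In this section $K_t=k\kappa_t$, where $\kappa_t=e^{-rt}$ and $r>0$. We assume that $H$ is twice continuously differentiable in $z$, with $H''(t,z)\le C\kappa_t$.

We first recall the solution for $k=0$ (cf.\ \cite{ElKaKa,BaKa,BaElKa}). Put
\[
\Lambda_S(z)=\esssup_{T\ge S}\E_S\int_S^TH'(t,z)dt,\qquad \xi_t=\sup\{z:\Lambda_t(z)=0\}.
\]
There is a version of $\Lambda$ which is c\`adl\`ag in $t$, nondecreasing in $z$, and Lipschitz with constant $C\kappa_t/r$. The first time at which $\xi\ge z$ is optimal. By \eqref{layers}, the control $z\vee\xi_{S,\cdot}$ attains $V_S(z)$, and $V'=\Lambda$. Moreover,
\begin{equation}\label{mart}
V_t(z)+\int_S^tH(s,z)ds\qquad\text{and}\qquad-\Lambda_t(z)-\int_S^tH'(s,z)ds
\end{equation}
are submartingales, and they are martingales up to the first time at which $\xi\ge z$.

Fix the initial level $z$, and write
\[
Z^*_t=z\vee\xi_{0,t},\qquad N=\E\int_{[0,\infty)}\kappa_t\,dZ^*_t,\qquad L(k)=V^{k\kappa}_0(z)-V_0(z).
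\]
We assume that $N<\infty$. This is automatic if $H''\ge c\kappa$ for some $c>0$, since $Z^*$ is then square integrable for $\kappa_tdt\,d\p$. Let $\mathcal{S}$ be the support of the random measure $dZ^*$.

\begin{theorem}\label{universal}
For every $k>0$,
\begin{equation}\label{bound}
0\le L(k)\le k+\Big(\frac{9C}{32r}\Big)^{1/3}(kN)^{2/3}.
\end{equation}
Moreover, $L(k)/k\to\E\sum_{t\in\mathcal S}\kappa_t\in[0,\infty]$ as $k\downarrow0$.
\end{theorem}

\begin{proof}
For later use we start at a bounded stopping time $S$ from a bounded $\F_S$-measurable level $x$. Let $\bar Z=x\vee\xi_{S,\cdot}$. Since $H\ge0$, we have $|H'|^2\le2C\kappa H$, so $H'(t,\bar Z_t)$ is integrable. If $\chi$ is bounded and Lipschitz with $\chi(0)=0$, then $\bar Z+\varepsilon\chi(\bar Z-x)$ is a control for all small $|\varepsilon|$. Optimality gives
\begin{equation}\label{foc}
\E\int_S^\infty H'(t,\bar Z_t)\,\chi(\bar Z_t-x)\,dt=0 .
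\end{equation}
By a monotone class argument, \eqref{foc} holds for all bounded Borel $\chi$ with $\chi(0)=0$.

Fix $\Delta>0$ and $u\in(0,1]$. For $v\ge0$, let $q(v)$ be the point of $\{0\}\cup\{(u+j)\Delta:j\ge0\}$ nearest to $v$, with ties broken upwards. Then $Z=x+q(\bar Z-x)$ is an impulse control. Taylor's formula and \eqref{foc} give
\[
\E J_S(Z)-\E J_S(\bar Z)\le\frac C2\,\E\int_S^\infty\kappa_t\,\operatorname{dist}\big(\bar Z_t-x,(u+\mathbb Z)\Delta\big)^2dt .
\]
The average of the squared distance over $u$ is $\Delta^2/12$. Apart from at most one jump, $Z$ jumps only when $\bar Z-x$ first reaches a point $(u+j+\frac12)\Delta$, $j\ge0$. The average over $u$ of the sum of $\kappa$ at these passage times is at most $\Delta^{-1}\int\kappa\,d\bar Z$. Hence
\begin{equation}\label{round}
\E\big[V^{k\kappa}_S(x)-V_S(x)\big]\le k+\frac k\Delta\,\E\int_{[S,\infty)}\kappa_t\,d\bar Z_t+\frac{C\Delta^2}{24r}\,\E\kappa_S .
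\end{equation}
Taking $S=0$ and minimizing over $\Delta$ gives \eqref{bound}.

Let $Z^k$ be optimal for the fixed cost $k\kappa$. Since $(Z^k+Z^*)/2$ is a control,
\[
\E\int_0^\infty\Big(H(t,Z^k_t)+H(t,Z^*_t)-2H\big(t,\tfrac12(Z^k_t+Z^*_t)\big)\Big)dt\le L(k)\to0 .
\]
By strict convexity, every sequence $k\downarrow0$ has a subsequence along which
\begin{equation}\label{conv}
Z^k\to Z^*\qquad dt\,d\p\text{-almost everywhere}.
\end{equation}
Along it, $Z^k$ eventually jumps in any given neighborhood of any point of $\mathcal S$. Now $L(k)/k$ is at least the expected sum of $\kappa$ over the jumps of $Z^k$. Fatou's lemma therefore gives $\liminf L(k)/k\ge\E\sum_{t\in\mathcal S}\kappa_t$. If this sum is finite, then $Z^*$ is an impulse control, and using it gives the reverse inequality.
\end{proof}

The infinite sensitivity of \cite{Ok} thus occurs exactly when the optimal singular control makes infinitely many interventions in discounted mean. It is never worse than $k^{2/3}$. The constant $9/32$ is optimal, as Section 5 shows.

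We now turn to the exact asymptotics. Here we need a condition on the problem without fixed costs.

\begin{assumption}\label{smooth}
The process $\xi$ is finite and continuous, and $z\ge\xi_0$. Each function $\Lambda_t$ has a continuous derivative $\Gamma_t=V''_t$. There is a continuous adapted process $\theta>0$ such that, almost surely and for every $n$,
\[
\lim_{d\downarrow0}\ \sup_{t\le n}\left|\frac{\Gamma_t(\xi_t+d)}{\kappa_t\theta_t\,d}-1\right|=0 .
\]
\end{assumption}

In words, smooth fit holds and the undiscounted third derivative of the value jumps by $\theta_t$ at the free boundary.

\begin{theorem}\label{law}
Under Assumption \ref{smooth},
\[
\lim_{k\downarrow0}\frac{L(k)}{k^{2/3}}=\Big(\frac9{32}\Big)^{1/3}\E\int_0^\infty\kappa_t\,\theta_t^{1/3}\,dZ^*_t .
\]
\end{theorem}

\begin{proof}
\emph{Step 1: localization.} Fix $\varepsilon\in(0,1/4)$. We can choose $d_0>0$, $n$, and finitely many bounded stopping times $0=S_0\le\dots\le S_J=\sigma$ with $\p(\sigma<1/\varepsilon)\le\varepsilon$ and the following property. Writing $\kappa_j=\kappa_{S_j}$ and $\theta_j=\theta_{S_j}$, we have for $S_j\le t<S_{j+1}$ and $0<d\le d_0$
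\begin{equation}\label{loc}
|\xi_t|\le n,\quad \frac1n\le\theta_t\le n,\quad \Big|\frac{\kappa_t}{\kappa_j}-1\Big|\vee\Big|\frac{\theta_t}{\theta_j}-1\Big|\vee\Big|\frac{\Gamma_t(\xi_t+d)}{\kappa_j\theta_j d}-1\Big|\le\varepsilon .
\end{equation}
Indeed, start a new interval whenever $\kappa$ or $\theta$ has changed by a factor $1\pm\varepsilon/4$. Stop when the bounds involving $n$ fail, when the error in Assumption \ref{smooth} exceeds $\varepsilon/4$ for some $d\le d_0$, at time $n$, or after $J$ intervals. On $\{S_j=\sigma\}$ redefine $\theta_j=1$. Put
\[
\delta_j=\frac{1-\varepsilon}{1+\varepsilon}\Big(\frac{3k}{2\theta_j}\Big)^{1/3},\qquad A_j=\frac12\,\E\big[\kappa_j\theta_j\delta_j^2(Z^*_{S_{j+1}}-Z^*_{S_j})\big].
\]
Below, $O(\varepsilon)$ has an absolute constant, while estimates as $k\downarrow0$ may depend on $\varepsilon$. By \eqref{loc},
\begin{equation}\label{sumA}
\sum_jA_j=(1+O(\varepsilon))\,k^{2/3}\Big(\frac9{32}\Big)^{1/3}\E\int_0^\sigma\kappa_t\theta_t^{1/3}dZ^*_t .
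\end{equation}

\emph{Step 2: a basic inequality.} Let $Z$ be an impulse control of finite cost. Write $\sum_T$ for the sum over its jump times in $[S_j,S_{j+1})$, and define
\begin{align*}
R_j(Z)&=\int_{S_j}^{S_{j+1}}H(t,Z_t)dt+k\sum\nolimits_T\kappa_T+V_{S_{j+1}}(Z_{S_{j+1}-})-V_{S_j}(Z_{S_j-}),\\
B_j(Z)&=\int_{S_j}^{S_{j+1}}H''(t,Z_t)dt+\Gamma_{S_{j+1}}(Z_{S_{j+1}-})-\Gamma_{S_j}(Z_{S_j-}),\\
c_T&=k\kappa_T+\int_{Z_{T-}+\delta_j}^{Z_T+\delta_j}\big(\Lambda_T(v)-\delta_j\Gamma_T(v)\big)dv .
\end{align*}
We claim that $c_T\ge0$ for small $k$. The integrand vanishes for $v\le\xi_T$. It is positive for $v\ge\xi_T+d_0$, since there $\Lambda_T\ge\kappa_jd_0^2/(4n)$ and $\Gamma_T\le C\kappa_j/r$. By \eqref{loc}, the integral of its negative part is at most
\[
\kappa_j\theta_j\int_0^\infty\Big((1+\varepsilon)\delta_jv-(1-\varepsilon)\frac{v^2}2\Big)^+dv=(1-\varepsilon)k\kappa_j\le k\kappa_T .
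\]
Now set $\Psi_t(v)=V_t(v+\delta_j)-\delta_j\Lambda_t(v+\delta_j)$. By \eqref{mart}, the process
\[
\Psi_t(v)+\int_{S_j}^t\big(H(s,v+\delta_j)-\delta_jH'(s,v+\delta_j)\big)ds
\]
is a submartingale, and a martingale until $\xi$ reaches $v+\delta_j$. Apply this between the jumps of $Z$, noting that $c_T=k\kappa_T+\Psi_T(Z_T)-\Psi_T(Z_{T-})$. Uniform integrability follows from the bound $0\le V_t(Z_t)\le\E_t\int_t^\infty(H(s,z)+H(s,Z_s))ds$ and Taylor's formula
\[
\phi(v)-\phi(v+\delta)+\delta\phi'(v+\delta)=\int_0^\delta u\,\phi''(v+u)\,du .
\]
Using this formula for $\phi=V_t$ and $\phi=H(t,\cdot)$, we obtain
\begin{equation}\label{key}
\E R_j(Z)\ge\E\sum\nolimits_Tc_T+\E\int_0^{\delta_j}u\,B_j(Z+u)\,du .
\end{equation}
Equality holds if $\xi_t<Z_t+\delta_j$ throughout $[S_j,S_{j+1})$.

\emph{Step 3: a test policy.} Let $\hat Z$ be the control which, on $[S_j,S_{j+1})$, moves to $\xi_t+\delta_j$ whenever $\xi_t\ge\hat Z_{t-}+\delta_j$. Then $|\hat Z-Z^*|=O(k^{1/3})$ uniformly on $[0,\sigma)$. Since $\xi$ is continuous, each jump in $(S_j,S_{j+1})$ has size $2\delta_j$. The number $\nu_j$ of jumps in $[S_j,S_{j+1})$ therefore satisfies
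\begin{equation}\label{count}
2\delta_j\nu_j=Z^*_{S_{j+1}}-Z^*_{S_j}+O(k^{1/3}).
\end{equation}
Differentiating the martingale identity for $\Lambda$ in the level from the right shows that $\Gamma_t(v)+\int^tH''(s,v)ds$ is a martingale until $\xi$ reaches $v$. At a jump time $T$, the process $\Gamma(\hat Z+\delta_j)$ passes from $0$ to $\Gamma_T(\xi_T+2\delta_j)$. Hence, for every bounded $\F_{S_j}$-measurable $w\ge0$,
\[
\E\big[wB_j(\hat Z+\delta_j)\big]=(1+O(\varepsilon))\,\E\big[w\kappa_j\theta_j\,2\delta_j\nu_j\big].
\]
Let $k\downarrow0$. By \eqref{count} and bounded convergence,
\[
\E[wB_j(Z^*)]=(1+O(\varepsilon))\,\E\big[w\kappa_j\theta_j(Z^*_{S_{j+1}}-Z^*_{S_j})\big].
\]
Take $w=\delta_j^2k^{-2/3}$, which does not depend on $k$. It follows that whenever $Z\to Z^*$ in probability, uniformly on $[0,\sigma)$, we have
\begin{equation}\label{lastterm}
\E\int_0^{\delta_j}u\,B_j(Z+u)\,du=(1+O(\varepsilon))A_j+o(k^{2/3}).
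\end{equation}

\emph{Step 4: the lower bound.} Let $Z^k$ be optimal. Since $Z^*$ is continuous, $Z^*_0=z$, and all controls are monotone, \eqref{conv} implies that $Z^k\to Z^*$ locally uniformly in probability. The cost after $\sigma$ is at least $V_\sigma(Z^k_{\sigma-})$. By \eqref{key}, \eqref{lastterm}, and $c_T\ge0$,
\[
L(k)\ge\sum_j\E R_j(Z^k)\ge(1+O(\varepsilon))\sum_jA_j+o(k^{2/3}).
\]

\emph{Step 5: the upper bound.} For $\hat Z$ we have equality in \eqref{key}, and by \eqref{loc}
\[
c_T=k\kappa_T-(1+O(\varepsilon))\tfrac23\kappa_j\theta_j\delta_j^3=O(\varepsilon)k\kappa_j .
\]
Together with \eqref{count} and \eqref{lastterm}, this gives $\E R_j(\hat Z)=(1+O(\varepsilon))A_j+o(k^{2/3})$. After $\sigma$ we continue optimally from $x=\hat Z_{\sigma-}$. We use \eqref{round} with $\Delta=k^{1/3}$, where now $\bar Z_t-x\le Z^*_t-Z^*_\sigma+O(k^{1/3})$. We obtain
\[
L(k)\le(1+O(\varepsilon))\sum_jA_j+k^{2/3}\,\E\left[\int_\sigma^\infty\kappa_t\,dZ^*_t+\frac{C\kappa_\sigma}{24r}\right]+o(k^{2/3}).
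\]
Divide the two bounds by $k^{2/3}$ and use \eqref{sumA}. Let $k\downarrow0$ and then $\varepsilon\downarrow0$. Since $\sigma\to\infty$ in probability and $N<\infty$, the theorem follows.
\end{proof}

The proof also identifies a nearly optimal policy. One waits until $\xi$ exceeds the current level by about $(3k/(2\theta_t))^{1/3}$, and then overshoots $\xi$ by the same amount. The loss is of the order of the square of this delay.

\section{Explicit Examples}

We illustrate the results for the quadratic cost $H(t,z)=\frac12e^{-rt}(z-X_t)^2$ and $K_t=ke^{-rt}$. Here $C=1$.

\subsection{L\'evy processes}
Let $X$ be a square integrable L\'evy process with $X_0=0$. Let $\overline X$ and $\underline X$ be its supremum and infimum up to an independent exponential time of rate $r$. Put $F(u)=\p(\overline X\le u)$, and assume that $F(0)<1$.

\begin{proposition}\label{levy}
The signal without fixed costs is $\xi_t=X_t+\E\underline X$. The signal of Theorem \ref{main} is $\eta=\xi-\delta$, where $\delta>0$ is the unique root of
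\begin{equation}\label{delta}
rk=\max_{v\ge0}\ \E\Big[\delta(v-\overline X)^+-\tfrac12\big((v-\overline X)^+\big)^2\Big].
\end{equation}
For $z=\xi_0$,
\[
L(k)=\frac1{2r}\E\big[(\delta\wedge\overline X)^2\big],\qquad \frac3{16}\delta^2F(\delta)\le rk\le\delta^2F(\delta).
\]
If $F$ is regularly varying at $0$ with index $\beta\in[0,1]$, then
\[
rk\sim\frac{(1+\beta)^\beta}{2+\beta}\,\delta^2F(\delta)\qquad\text{as }k\downarrow0 ,
\]
and $L$ is regularly varying at $0$ with index $2/(2+\beta)$.
\end{proposition}

\begin{proof}
Define $\xi$ and $\eta$ by the stated formulas, with $\delta>0$ arbitrary. By the Wiener--Hopf factorization \cite{Ky}, the drawdown at the exponential time is independent of $\overline X$ and has the law of $-\underline X$. Hence
\[
W_S(\eta_S+v)=\frac{\kappa_S}{2r}\Big(\E\big[((v-\overline X)^+-\delta)^2\big]+\operatorname{Var}\underline X\Big),
\]
and \eqref{eq} reduces to \eqref{delta}. The right side of \eqref{delta} is convex in $\delta$, positive, and at most $\delta^2/2$. The root therefore exists and is unique, and Theorem \ref{main} gives $V^K=W$. Letting $k\downarrow0$, we see from \eqref{bound} that $V$ is given by the same formula with $\delta=0$. This identifies $\xi$. Taking $v=\delta$ gives the formula for $L(k)$.

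The strong Markov property gives $\p(x<\overline X\le x+y)\le F(y)$, and in particular $F(2y)\le2F(y)$. The integrand in \eqref{delta} is at most $\delta^2/2$, and it is positive only if $v-2\delta<\overline X<v$. This gives the upper bound for $rk$. For $v=\delta$ the integrand is nonnegative, and it is at least $3\delta^2/8$ on $\{\overline X\le\delta/2\}$. This gives the lower bound.

Finally, the expectation in \eqref{delta} equals $\int_0^v(\delta F(u)-\int_0^uF)du$. By Karamata's theorem \cite{BiGoTe}, for small $\delta$ this integrand is negative when $u>(2+\beta)\delta$. For $v=x\delta$ with $x$ bounded, the integral divided by $\delta^2F(\delta)$ converges uniformly to
\[
\frac{x^{1+\beta}}{1+\beta}-\frac{x^{2+\beta}}{(1+\beta)(2+\beta)},
\]
which is maximal at $x=1+\beta$. Since $L(k)\sim(1-F(0))\delta^2/(2r)$, the last claims follow.
\end{proof}

For Brownian motion, $F(u)=1-e^{-\Phi u}$ for some $\Phi>0$, and $N=1/\Phi$. Then
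\[
L(k)\sim\Big(\frac9{32r}\Big)^{1/3}(kN)^{2/3},
\]
so the constant in \eqref{bound} cannot be improved. For a driftless subordinator with L\'evy density $u^{-1-\beta}e^{-u}$, where $0<\beta<1$, the Tauberian theorem shows that $F(u)$ is asymptotic to a multiple of $u^\beta$. Hence $L(k)$ is asymptotic to a multiple of $k^{2/(2+\beta)}$. If $F(0)>0$, the loss is of order $k$. Thus every exponent in $[2/3,1]$ occurs.

\subsection{Linear diffusions}
Let $X$ be a regular diffusion with natural boundaries, continuous drift, and continuous volatility $\varsigma>0$, such that $\E\int_0^\infty e^{-rt}X_t^2dt<\infty$. Let $a$ be its lower boundary, $m'$ its speed density, and $\psi$ the increasing fundamental solution for the rate $r$. Solving the one-sided stopping problem for $\Lambda$ gives $\xi=b(X)$, where
\[
b(x)=\frac{\int_a^xu\,\psi(u)m'(u)du}{\int_a^x\psi(u)m'(u)du},\qquad b'(x)=\frac{2r\psi(x)(x-b(x))}{\varsigma^2(x)\psi'(x)}>0 .
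\]
For $y\ge X_t$ we have $\Gamma_t(b(y))=\kappa_t(1-\psi(X_t)/\psi(y))/r$. Assumption \ref{smooth} therefore holds for $z\ge b(X_0)$, with $\theta_t=\theta(X_t)$ and
\[
\theta(x)=\frac{\psi'(x)}{r\psi(x)b'(x)}=\frac{\varsigma^2(x)\psi'(x)^2}{2r^2\psi(x)^2(x-b(x))}.
\]
Theorem \ref{law} now gives the loss in closed form.

The theorem applies in the same way to a continuous Markov process $X$ of any dimension, with $V_t(z)=\kappa_tv(X_t,z)$. It suffices that the free boundary $z=b(x)$ is continuous, that $v_{zz}$ is continuous, and that $v_{zzz}$ extends continuously to this boundary from above with positive values. In that case $\theta_t=v_{zzz}(X_t,b(X_t)+)$.

\section{Conclusions}

We showed that fixed costs do not destroy the running supremum representation of an irreversible control problem. They only change the signal. The new signal is the unique solution of an indifference equation, and reflecting at it reproduces the value of the impulse control problem in any filtration. Under bounded curvature, a small fixed cost $k$ causes a loss of order at most $k^{2/3}$, with the exact coefficient given by the third derivative of the frictionless value whenever that derivative is regular at the free boundary.

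Three questions remain open. The exact coefficient was obtained under Assumption \ref{smooth}, and we do not know the order of the loss when the driving process is a fractional Brownian motion. We also do not know whether \eqref{eq} has a counterpart when the level can be moved in both directions at a fixed cost. Finally, absorption and general state dependent dynamics remove the convexity used in Lemma \ref{verif}, and treating them will require a different argument.

\end{document}
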